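\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pauli measurements and pure states]{Examples of Pauli Measurements that Identify Pure States Only Among Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 6$ we construct a set of $n$-qubit Pauli observables whose expectation values distinguish any two pure states, but do not distinguish every pure state from every mixed state. This answers a question of Li, Sun, and Zeng. For large $n$, such a set can distinguish any two states of rank at most $n/100$ and still confuse a pure state with a state exponentially close to the maximally mixed one.
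\end{abstract}

\maketitle

Let $\cP_n=\{I,X,Y,Z\}^{\otimes n}$ be the set of Pauli strings on $n$ qubits. It is an orthogonal basis for the $2^n\times 2^n$ matrices. A state is a positive semidefinite matrix of trace $1$; it is pure if it has rank one, and mixed otherwise. By a \emph{scheme} we mean a subset $S\subset\cP_n\setminus\{I\}$, and the \emph{data} of a state $\rho$ are the numbers
\begin{equation}\label{data}
\tr(P\rho),\qquad P\in S.
\end{equation}
Recovering a pure state $\psi\psi^*$ from \eqref{data} is a phase retrieval problem, since the data are quadratic in $\psi$ and do not see its global phase. Following Chen et al.\ \cite{Chen}, one separates two kinds of uniqueness.

\begin{definition}
A scheme is UDP (``uniquely determined among pure states'') if no two distinct pure states have the same data. It is UDA (``uniquely determined among all states'') if no pure state has the same data as any other state, pure or mixed.
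\end{definition}

The distinction matters in applications. With a UDA scheme, the data certify that the state is pure, and the state can be found by solving a semidefinite feasibility problem. With a UDP scheme, purity has to be known beforehand. Li, Sun, and Zeng \cite{LSZ} single out as a central open question whether every UDP Pauli scheme is UDA.

For arbitrary Hermitian observables the two properties differ, already in dimension three; see Heinosaari, Mazzarella, and Wolf \cite{HMW} and Chen et al.\ \cite{Chen}. For Pauli observables, the evidence so far has pointed to equivalence. Ma et al.\ \cite{Ma} found the smallest UDA schemes on two and three qubits, and the obstructions that they used already rule out UDP. In the numerical searches of Zhang, Zhu, and Zeng \cite{ZZZ}, every UDP scheme found was also UDA. Li, Sun, and Zeng proved the equivalence for all schemes on three qubits, and for all $n$ when the unmeasured strings commute pairwise. They also proved that for $n\ge3$, a scheme is UDA whenever no four distinct unmeasured strings commute and have product $\pm I$. Finally, work of Liu \cite{Liu} shows that a random scheme of size $C2^nn^6$ is UDA with high probability.

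We show that the answer is nevertheless negative.

\begin{theorem}\label{thm:main}
For every $n\ge 6$ there is a scheme on $n$ qubits that is UDP but not UDA. For $n=6$ there is a UDP scheme for which some pure state has the same data as a positive definite state.
\end{theorem}

Such schemes can be as small as the random ones just mentioned.

\begin{corollary}\label{cor:small}
There is an absolute constant $C$ such that for every $n\ge 6$, some scheme with at most $C2^nn^6$ elements is UDP but not UDA.
\end{corollary}

This is optimal up to a power of $n$, since a UDP scheme has at least $n(2^n+1)$ elements. To see this, partition $\cP_n\setminus\{I\}$ into $2^n+1$ maximal commuting classes \cite{BBRV}. If a class contained fewer than $n$ elements of $S$, then two of its $2^n$ joint eigenvectors would have the same eigenvalues for those elements. Every string outside the class has expectation zero in both.

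Nor can UDA be restored by strengthening UDP to uniqueness among states of moderate rank. In the terminology of Baldwin, Deutsch, and Kalev \cite{BDK}, a rank-$r$ complete Pauli scheme need not be rank-one strictly complete, even approximately.

\begin{theorem}\label{thm:rank}
Let $r\ge1$ and $n\ge 36r$. There is a scheme on $n$ qubits for which no two distinct states of rank at most $r$ have the same data, but some pure state has the same data as a positive definite state $\sigma$ satisfying
\[
\|\sigma-2^{-n}I\|_1\le 2^{12r-\lfloor n/3\rfloor}.
\]
\end{theorem}

Here $\|\cdot\|_1$ is the trace norm. For $n\ge100$ and $r=\lfloor n/100\rfloor$, the right-hand side is at most $2^{-n/5}$. The schemes and states in both theorems are explicit, and all calculations can be checked by hand.

\medskip
We say that a scheme $S$ \emph{omits} the strings of $\cP_n\setminus(S\cup\{I\})$, and we write $K(S)$ for their real span. Two states have the same data exactly when their difference lies in $K(S)$. Elements of $K(S)$ are Hermitian and traceless, so none has rank one, and $S$ is UDP provided that none has rank two.

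Our building block is a partition of the real Pauli strings on three qubits. Let $\F=\F_2(\alpha)$ with $\alpha^3=\alpha+1$ be the field of eight elements, so that
\[
\alpha^4=\alpha^2+\alpha,\qquad \alpha^5=\alpha^2+\alpha+1,\qquad \alpha^6=\alpha^2+1.
\]
The trace $\tau(t)=t+t^2+t^4\in\F_2$ vanishes precisely on $\{0,\alpha,\alpha^2,\alpha^4\}$. Index the standard basis $(e_y)$ of $\C^8$ by $y\in\F$, and for $x,z\in\F$ define
\[
W(x,z)e_y=(-1)^{\tau(zy)}e_{y+x}.
\]
These real orthogonal matrices satisfy
\begin{equation}\label{product}
W(x,z)W(x',z')=(-1)^{\tau(zx')}\,W(x+x',z+z').
\end{equation}
Hence $W(x,z)$ is symmetric if and only if $\tau(xz)=0$. Let $\cR$ be the set of the $36$ symmetric ones. Two elements of $\cR$ commute if their product is symmetric, and anticommute otherwise.

If $x,y$ are expanded in a basis of $\F$ over $\F_2$ and $z$ in the basis dual to it under $\tau$, then $W(x,z)=\bigotimes_{j=1}^3X^{x_j}Z^{z_j}$. Thus $\cR$ consists, up to signs, of the real elements of $\cP_3$, and it is an orthogonal basis for the symmetric $8\times8$ matrices. Signs play no role in the choice of a scheme, so we regard $\cR$ as a subset of $\cP_3$.

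For $t\in\{0,\alpha,\alpha^2,\alpha^4\}$ put
\[
\cH_t=\{W(x,z): xz=t,\ (x,z)\ne(0,0)\},\qquad L_t=\sum_{P\in\cH_t}P.
\]
The set $\cH_0$ consists of the $14$ nontrivial strings built from $I,X$ alone or from $I,Z$ alone. Each of the other three sets has $7$ elements. Define
\[
\cG=\cH_{\alpha^2}\cup\cH_{\alpha^4},\qquad \cA=\cR\setminus\cH_0=\{I\}\cup\cH_\alpha\cup\cG.
\]

\begin{example}\label{ex:six}
Let $S_6$ be the scheme on six qubits that omits the strings
\[
P\otimes Q\quad\text{with } P\in\cA,\ Q\in\cR,\ (P,Q)\notin(\cH_\alpha\times\cH_0)\cup\{(I,I)\}.
\]
It omits $693$ strings and retains $3402$. Then $S_6$ is UDP, but some pure state has the same data as a positive definite state.
\end{example}

The example rests on a tension within the span of $\cA$. For an arithmetic reason (Lemma~\ref{lem:bent}), this span contains no matrix of rank one. It does, however, contain a matrix of rank two in which one eigenvalue dominates.

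To write that matrix down, let $\one=\sum_ye_y$ and $b=\one-2e_0$, and set
\[
T=2bb^\tp-\one\one^\tp.
\]
For $W=W(x,z)\in\cR$ we have $\one^\tp W\one=8\delta_{z,0}$, $\one^\tp We_0=1$, and $e_0^\tp We_0=\delta_{x,0}$. Therefore $\tr(TW)=8(\delta_{x,0}+\delta_{z,0}-1)$, which says that
\begin{equation}\label{Texp}
T=I-L_\alpha-L_{\alpha^2}-L_{\alpha^4}.
\end{equation}
Since $T$ has rank two, $\tr T=8$, and $\tr T^2=8\cdot22$, its spectral decomposition is
\begin{equation}\label{Tspec}
T=\lambda_+\Phi_+-\lambda_-\Phi_-,\qquad \lambda_\pm=6\sqrt2\pm4,
\end{equation}
where $\Phi_+$ and $\Phi_-$ are mutually orthogonal real projections of rank one.

\medskip
Three lemmas are needed to verify Example~\ref{ex:six}. The first is a form of Rothaus's observation \cite{Rothaus} that there are no bent functions of an odd number of variables.

\begin{lemma}\label{lem:bent}
For every nonzero $v\in\C^8$ there is $Q\in\cH_0$ with $v^\tp Qv\neq0$. Consequently the complex span of $\cA$ contains no matrix of rank one.
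\end{lemma}

The second describes matrices that are symmetric in one tensor factor. For a matrix $M$ acting on $\C^d\otimes\C^8$ and for $x,y\in\C^8$, define the \emph{contraction}
\[
M(x,y)=(I\otimes x^\tp)\,M\,(I\otimes y).
\]
It is a $d\times d$ matrix, bilinear in $(x,y)$, whose rank is at most that of $M$.

\begin{lemma}\label{lem:contract}
Let $M=\sum_{Q\in\cR}M_Q\otimes Q$ be nonzero, where the $M_Q$ are complex $d\times d$ matrices. Then either some nonzero contraction of $M$ has rank strictly less than that of $M$, or $M=N\otimes vv^\tp$ for some matrix $N$ and some $v\in\C^8$.
\end{lemma}

Related reductions appear in the study of low-rank states with positive partial transpose \cite{HLVC}. The third lemma concerns squares.

\begin{lemma}\label{lem:quartic}
The matrix $L_\alpha^2-7I$ lies in the real span of $\cH_{\alpha^4}$. Moreover, every nonzero $N$ in the real span of $\cG$ satisfies
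\begin{equation}\label{quartic}
\tr N^4<\tfrac12(\tr N^2)^2 .
\end{equation}
In particular, no such $N$ has rank two.
\end{lemma}

We will obtain \eqref{quartic} by expanding $N^2$ in pairwise products and showing that few of the products coincide. For trigonometric series this way of estimating a fourth moment is classical \cite{Rudin}, and it was applied to phase retrieval by Christ, Pineau, and Taylor \cite{CPT}. The use of \eqref{quartic} as a certificate for Pauli schemes is due to Li, Sun, and Zeng \cite{LSZ}. The commutation pattern of each $\cH_t$ with $t\ne0$ is that of the anti-heptagon, studied for a different purpose by Xu, Schwonnek, and Winter \cite{XSW}.

The proofs of the lemmas are postponed until after their application.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $S_6$ is UDP. Suppose that $M\in K(S_6)$ has rank two. All of its contractions lie in the complex span of $\cA$, so by Lemma~\ref{lem:bent} none has rank one. By Lemma~\ref{lem:contract}, $M=N\otimes V$, where $V$ is symmetric of rank one. Then $N$ has rank two and lies in the span of $\cA$. Since $M$ is real, we may rescale $N$ and $V$ so that both are real.

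A real symmetric matrix of rank one has nonzero trace, so $\tr M=0$ forces $\tr N=0$. By Lemma~\ref{lem:bent} there is $Q\in\cH_0$ with $\tr(QV)\ne0$. For every $P\in\cH_\alpha$ the string $P\otimes Q$ belongs to $S_6$, whence
\[
\tr(PN)\tr(QV)=\tr\big((P\otimes Q)M\big)=0.
\]
Thus $N$ is orthogonal to $I$ and to $\cH_\alpha$, and so lies in the real span of $\cG$. This contradicts Lemma~\ref{lem:quartic}.

Next we exhibit the two states. Consider the positive semidefinite matrix
\[
B=\tfrac16(3I-L_\alpha)^2=\tfrac83I-L_\alpha+\tfrac16(L_\alpha^2-7I).
\]
By \eqref{Texp},
\[
B-T=\tfrac53I+L_{\alpha^2}+L_{\alpha^4}+\tfrac16(L_\alpha^2-7I).
\]
Lemma~\ref{lem:quartic} shows that $B-T$ lies in the real span of $\{I\}\cup\cG$ and has trace $40/3$. Define
\begin{equation}\label{Hdef}
H=cI+\lambda_-(B-T)\otimes\Phi_--T\otimes T,\qquad c=1-\tfrac5{24}\lambda_-=\frac{22-15\sqrt2}{12}.
\end{equation}
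Then $c>0$ because $22^2=484>450=2\cdot15^2$, and
\[
\tr H=64c+\tfrac{40}3\lambda_--64=0.
\]
The second term of $H$ involves only strings in $(\{I\}\cup\cG)\otimes\cR$, and the third only strings in $\cA\otimes\cA$. None of these belongs to $S_6$. Hence $H\in K(S_6)$.

On the other hand, $T+\lambda_-\Phi_-=\lambda_+\Phi_+$ by \eqref{Tspec}, so that
\begin{align*}
H&=cI+\lambda_-B\otimes\Phi_--\lambda_+T\otimes\Phi_+\\
&=\big(cI+\lambda_-B\otimes\Phi_-+\lambda_+\lambda_-\Phi_-\otimes\Phi_+\big)-\lambda_+^2\,\Phi_+\otimes\Phi_+ .
\end{align*}
Write the matrix in parentheses as $\lambda_+^2\sigma$. Then $\sigma$ is positive definite, and it has trace $1$ because $\tr H=0$. Since
\[
\sigma-\Phi_+\otimes\Phi_+=\lambda_+^{-2}H\in K(S_6),
\]
the state $\sigma$ has the same data as the pure state $\Phi_+\otimes\Phi_+$. This establishes Example~\ref{ex:six}.

For $n>6$, let $S_n$ omit exactly the strings $P\otimes R$ in which $P$ is omitted by $S_6$ and $R\in\cP_{n-6}$. If $M\in K(S_n)$ has rank at most two, then for every $w\in\C^{2^{n-6}}$ the matrix $(I\otimes w^*)M(I\otimes w)$ lies in $K(S_6)$ and has rank at most two. It therefore vanishes, and $M=0$ by polarization. So $S_n$ is UDP. It is not UDA, because for any pure state $E$ on $n-6$ qubits, the distinct states $\sigma\otimes E$ and $\Phi_+\otimes\Phi_+\otimes E$ have the same data.
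\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We use the following consequence of Liu's restricted isometry theorem \cite[Theorem 2.1]{Liu}. There is an absolute constant $C_0$ such that for all $n$ and $m$, some set $U\subset\cP_n$ with $|U|\le C_0m2^nn^6$ has the property that no nonzero matrix of rank at most $m$ is orthogonal to every element of $U$. Take $m=2^{13}$, and let $S=S_n\cap U$. As a subset of $S_n$, this scheme is not UDA.

Let $\Pi$ be the orthogonal projection onto the span of $S_n\cup\{I\}$. It multiplies each Pauli string by $0$ or $1$ according to its first six factors alone. The signs produced by conjugation with the elements of $\cP_6$ are the characters of $\cP_6$, viewed as the group $\F_2^{12}$. Therefore there are scalars $a_P$ such that
\[
\Pi(M)=\sum_{P\in\cP_6}a_P\,(P\otimes I)M(P\otimes I)\quad\text{for all }M.
\]
Now let $M$ be the difference of two pure states having the same data for $S$. Then $\Pi(M)$ has rank at most $2\cdot4^6=m$. It is orthogonal to every element of $U$, since $M$ is orthogonal to $S\cup\{I\}$ and $\Pi(M)$ is orthogonal to all strings outside $S_n\cup\{I\}$. Hence $\Pi(M)=0$, that is, $M\in K(S_n)$. Since $S_n$ is UDP, $M=0$.
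\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bent}]
Suppose that $v\neq0$ and $v^\tp Qv=0$ for all $Q\in\cH_0$. Taking $Q=W(0,z)$ gives $\sum_y(-1)^{\tau(zy)}v_y^2=0$ for all $z\ne0$, so $v_y^2$ is independent of $y$. After rescaling, every $v_y$ equals $\pm1$. Taking $Q=W(x,0)$ gives $\sum_yv_yv_{y+x}=0$ for all $x\neq0$. Thus
\[
\Big(\sum_yv_y\Big)^2=\sum_x\sum_yv_yv_{y+x}=8,
\]
which is impossible for the square of an integer.

A complex symmetric matrix of rank one has the form $vv^\tp$. If it lay in the span of $\cA$, then $v^\tp Qv=\tr(Qvv^\tp)$ would vanish for all $Q\in\cH_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $M$ have rank $m$, and assume that every nonzero contraction also has rank $m$. Factor $M=UV$, where $U$ has $m$ columns and $V$ has $m$ rows. With $U(x)=(I\otimes x^\tp)U$ and $V(y)=V(I\otimes y)$, the symmetry of the matrices $Q$ gives
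\begin{equation}\label{symm}
U(x)V(y)=M(x,y)=M(y,x)=U(y)V(x).
\end{equation}
A nonzero symmetric bilinear map does not vanish on the diagonal, so $M(p,p)\ne0$ for some $p$. This contraction has rank $m$, so $V(p)$ has a right inverse $V'$.

Given $x\in\C^8$, equation \eqref{symm} yields $U(x)=U(p)D$, where $D=V(x)V'$ is an $m\times m$ matrix. If $\ell$ is an eigenvalue of $D$, then
\[
M(x-\ell p,\,p)=U(p)(D-\ell I)V(p)
\]
has rank less than $m$, and therefore vanishes. Multiplying on the right by $V'$ shows that $U(x)=\ell\,U(p)$. Since $U(p)\neq0$, the scalar $\ell$ depends linearly on $x$, say $\ell=v^\tp x$. Using \eqref{symm} once more,
\[
M(x,y)=(v^\tp x)\,M(y,p)=(v^\tp x)(v^\tp y)\,M(p,p)
\]
for all $x,y$. Thus $M=M(p,p)\otimes vv^\tp$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quartic}]
By \eqref{product}, the product of two distinct commuting elements of $\cR$ is $\pm R$ for some $R\in\cR\setminus\{I\}$. We say that the pair \emph{represents} $R$, and we begin by counting representations.

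Fix $t\in\{\alpha,\alpha^2,\alpha^4\}$. Two distinct elements of $\cH_t$ have the form $W(x,z)$ and $W(\eta x,z/\eta)$ with $\eta\ne0,1$. Their product is $\pm W(\xi,\zeta)$, where $\xi=(1+\eta)x$ and $\xi\zeta=t(\eta+\eta^{-1})$. They commute if and only if $\tau(\xi\zeta)=0$. The values of $\xi\zeta$ are as follows, with those of trace zero boxed.
\[
\begin{array}{c|ccc}
\eta&\alpha^{\pm1}&\alpha^{\pm2}&\alpha^{\pm3}\\
\eta+\eta^{-1}&\alpha^5&\alpha^3&\alpha^6\\ \hline
t=\alpha&\alpha^6&\boxed{\alpha^4}&1\\
t=\alpha^2&1&\alpha^5&\boxed{\alpha}\\
t=\alpha^4&\boxed{\alpha^2}&1&\alpha^3
\end{array}
\]
In each case the commuting pairs in $\cH_t$ form a cycle of length $7$. They represent each element of $\cH_{t^4}$ exactly once, because $\xi$ runs through $\F\setminus\{0\}$ as $x$ does. Anticommuting pairs cancel in the expansion of $L_\alpha^2$, so the first assertion follows.

Next consider mixed pairs, consisting of $W(x,z)\in\cH_{\alpha^2}$ and $W(x+\xi,z+\zeta)\in\cH_{\alpha^4}$, that represent a given $W(\xi,\zeta)\in\cH_s$. Put $f=\zeta x$ and $g=\xi z$. Since $\alpha^2+\alpha^4=\alpha$,
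\begin{equation}\label{roots}
f+g=s+\alpha,\qquad fg=s\alpha^2.
\end{equation}
The ordered pair $(f,g)$ determines $(x,z)$, because $(\xi,\zeta)\neq(0,0)$ and $xz=\alpha^2$. Hence there are at most two mixed representations, and we can do better for three of the four values of $s$.
\begin{itemize}
\item If $s=0$, then $\zeta=0$ or $\xi=0$. This forces $(f,g)=(0,\alpha)$ or $(f,g)=(\alpha,0)$ respectively, so there is at most one.
\item If $s=\alpha$, then $f=g$ is the unique square root of $\alpha^3$, so there is at most one.
\item If $s=\alpha^2$, then $h=f/\alpha^4$ satisfies $h^2+h=\alpha^3$. The left side has trace $0$ and the right side has trace $1$, so there is none.
\end{itemize}
The following table collects the resulting upper bounds for the number of representations of one element of $\cH_s$ by pairs from $\cG$.
\[
\begin{array}{l|cccc}
&s=0&s=\alpha&s=\alpha^2&s=\alpha^4\\ \hline
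\text{pairs in }\cH_{\alpha^2}&0&1&0&0\\
\text{pairs in }\cH_{\alpha^4}&0&0&1&0\\
\text{mixed pairs}&1&1&0&2
\end{array}
\]
So every string has at most two representations, and a string represented by a pair in $\cH_{\alpha^4}$ has only that one.

Now let $N=\sum_{P\in\cG}c_PP\ne0$ with real coefficients. Let $p$ and $q$ be the sums of $c_P^2$ over $\cH_{\alpha^2}$ and over $\cH_{\alpha^4}$, respectively. Then
\[
N^2=(p+q)I+2\sum_{R\in\cR\setminus\{I\}}\gamma_RR,
\]
where $\gamma_R$ is a sum of terms $\pm c_Pc_{P'}$, one for each unordered pair representing $R$. By orthogonality,
\begin{equation}\label{moments}
\tr N^2=8(p+q),\qquad \tr N^4=8\Big((p+q)^2+4\sum_R\gamma_R^2\Big).
\end{equation}
If nonnegative numbers $y_0,\dots,y_6$ are arranged in a cycle, labelled so that $y_0$ is smallest, then $y_6y_0\le y_6y_3$ and hence
\[
\sum_{j\bmod7}y_jy_{j+1}\le(y_1+y_3+y_5)(y_0+y_2+y_4+y_6)\le\tfrac14\Big(\sum_jy_j\Big)^2 .
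\]
Therefore the sum of $c_P^2c_{P'}^2$ is at most $p^2/4$ over the commuting pairs in $\cH_{\alpha^2}$, and at most $q^2/4$ over those in $\cH_{\alpha^4}$. Over the mixed pairs it is at most $pq$. Applying the Cauchy--Schwarz inequality to each $\gamma_R$, with the multiplicities found above, we obtain
\[
4\sum_R\gamma_R^2\le 2p^2+q^2+8pq=3(p+q)^2-(p-q)^2-q^2<3(p+q)^2 .
\]
Together with \eqref{moments}, this gives \eqref{quartic}. Finally, a traceless Hermitian matrix of rank two has nonzero eigenvalues $\lambda$ and $-\lambda$, so the two sides of \eqref{quartic} would be equal for it.
\end{proof}

With more tensor factors, the dominance of $\lambda_+$ over $\lambda_-$ becomes exponential, while Lemmas~\ref{lem:bent} and~\ref{lem:contract} continue to exclude low rank. This leads to our second example.

\begin{example}\label{ex:rank}
Let $r\ge1$, $n\ge36r$, and $k=\lfloor n/3\rfloor$. Let $S$ be the scheme that omits all nonidentity strings
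\[
P_1\otimes\dots\otimes P_k\otimes R
\]
in which every $P_j$ belongs to $\cR$, at least $2r$ of the $P_j$ belong to $\cA$, and $R$ is any string on the remaining $n-3k$ qubits. Then $S$ has the properties stated in Theorem~\ref{thm:rank}.
\end{example}

\begin{proof}
For integers $j,s\geq0$, let $\cK_{j,s}$ be the complex span of those strings in $\cR^{\otimes j}$ having at least $s$ factors in $\cA$. In particular $\cK_{0,0}=\C$, and $\cK_{0,s}=\{0\}$ for $s\ge1$.

We claim that every nonzero $M\in\cK_{j,s}$ has rank greater than $s$. This is clear if $j=0$ or $s=0$. Otherwise we use induction on $j$, applying Lemma~\ref{lem:contract} to the last tensor factor. The contractions of $M$ lie in $\cK_{j-1,s-1}$. If a nonzero one has smaller rank than $M$, then that rank is at least $s$, and the claim follows. If instead $M=N\otimes vv^\tp$, choose $Q\in\cH_0$ with $v^\tp Qv\neq0$. In the expansion $M=\sum_{Q'\in\cR}M_{Q'}\otimes Q'$, the coefficient $M_Q$ is a nonzero multiple of $N$. Since $Q\notin\cA$, it lies in $\cK_{j-1,s}$. Thus $N$, and with it $M$, has rank greater than $s$.

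From now on let $s=2r$. An element of $K(S)$, written in blocks indexed by the last $n-3k$ qubits, has all of its blocks in $\cK_{k,s}$. If it is nonzero, its rank therefore exceeds $2r$. So distinct states of rank at most $r$ have distinct data.

To construct $\sigma$, put
\[
\mu=\frac{\lambda_-}{\lambda_+}=\frac{11-6\sqrt2}{7}<\frac38,\qquad T'=\lambda_+^{-1}T=\Phi_+-\mu\Phi_- .
\]
The matrix $T'$ lies in the span of $\cA$ and has operator norm $1$. For $J\subset\{1,\dots,k\}$, let $T_J$ be the tensor product with $T'$ in the positions of $J$ and $\Phi_-$ elsewhere. Expanding $\Phi_+=T'+\mu\Phi_-$ in each factor gives
\[
\Phi_+^{\otimes k}=\sum_J\mu^{k-|J|}\,T_J ,
\]
and the terms with $|J|\ge s$ belong to $\cK_{k,s}$.

For each $J$ with $|J|<s$, choose $J'\supset J$ with $|J'|=s$. Let $D_J$ be the tensor product with $I$ in the positions of $J'$ and $\Phi_-$ elsewhere. Then $D_J\in\cK_{k,s}$. The matrices $T_J$ and $D_J$ have the same factors outside $J'$, and the product of the factors of $T_J$ inside $J'$ is Hermitian with norm at most $1$. Hence $T_J+D_J$ is positive semidefinite, with trace at most $2\cdot8^s$. It follows that
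\[
\sigma_0=\sum_{|J|<s}\mu^{k-|J|}(T_J+D_J)
\]
is positive semidefinite and satisfies $\sigma_0-\Phi_+^{\otimes k}\in\cK_{k,s}$. Its trace $\delta$ obeys
\[
\delta\le2\cdot8^s\sum_{j<s}\binom kj\mu^{k-j}\le 2\cdot 8^{2s-1}\big(\mu+\tfrac18\big)^k\le2^{12r-k-2}\le\tfrac14 .
\]

Fix a pure state $E$ on the remaining qubits, taking $E=1$ if there are none, and set
\[
\sigma=\sigma_0\otimes E+(1-\delta)2^{-n}I .
\]
This is a positive definite state. Its difference from the pure state $\Phi_+^{\otimes k}\otimes E$ is a linear combination of $I$ and omitted strings, so the two states have the same data. Finally, $\|\sigma-2^{-n}I\|_1\le2\delta\le2^{12r-k}$.
\end{proof}

\medskip\noindent{\bf Remark.}\
In both examples, the failure of UDA is not confined to exceptional states. Let $\rho$ be the pure state constructed above. Since $\sigma$ is positive definite, $\sigma+(\rho'-\rho)$ is a positive definite state for every pure state $\rho'$ near $\rho$, and it has the same data as $\rho'$. Thus a nonempty open set of pure states is determined among pure states but not among all states.

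\medskip\noindent{\bf Remark.}\
The properties UDP and UDA agree for $n\le3$ by \cite{Ma,LSZ}, and they differ for every $n\ge6$ by Theorem~\ref{thm:main}. Our construction needs two blocks of three qubits, and it does not decide the two remaining cases $n=4$ and $n=5$.

\begin{thebibliography}{99}

\bibitem{BDK} C.~H. Baldwin, I.~H. Deutsch, and A.~Kalev, \emph{Strictly-complete measurements for bounded-rank quantum-state tomography}, Phys. Rev. A 93 (2016), 052105.

\bibitem{BBRV} S.~Bandyopadhyay, P.~O. Boykin, V.~Roychowdhury, and F.~Vatan, \emph{A new proof for the existence of mutually unbiased bases}, Algorithmica 34 (2002), 512--528.

\bibitem{Chen} J.~Chen, H.~Dawkins, Z.~Ji, N.~Johnston, D.~Kribs, F.~Shultz, and B.~Zeng, \emph{Uniqueness of quantum states compatible with given measurement results}, Phys. Rev. A 88 (2013), 012109.

\bibitem{CPT} M.~Christ, B.~Pineau, and M.~A. Taylor, \emph{Examples of H\"older-stable phase retrieval}, arXiv preprint, 2022.

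\bibitem{HMW} T.~Heinosaari, L.~Mazzarella, and M.~M. Wolf, \emph{Quantum tomography under prior information}, Comm. Math. Phys. 318 (2013), 355--374.

\bibitem{HLVC} P.~Horodecki, M.~Lewenstein, G.~Vidal, and I.~Cirac, \emph{Operational criterion and constructive checks for the separability of low-rank density matrices}, Phys. Rev. A 62 (2000), 032310.

\bibitem{LSZ} H.~Li, B.~Sun, and B.~Zeng, \emph{Quartic certificates for pure-state tomography with Pauli measurements}, arXiv:2610.12320 (2026).

\bibitem{Liu} Y.-K. Liu, \emph{Universal low-rank matrix recovery from Pauli measurements}, Advances in Neural Information Processing Systems 24 (2011); arXiv:1103.2816.

\bibitem{Ma} X.~Ma, T.~Jackson, H.~Zhou, J.~Chen, D.~Lu, M.~D. Mazurek, K.~A.~G. Fisher, X.~Peng, D.~Kribs, K.~J. Resch, Z.~Ji, B.~Zeng, and R.~Laflamme, \emph{Pure state tomography with Pauli measurements}, arXiv:1601.05379 (2016).

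\bibitem{Rothaus} O.~S. Rothaus, \emph{On ``bent'' functions}, J. Combin. Theory Ser. A 20 (1976), 300--305.

\bibitem{Rudin} W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{XSW} Z.-P. Xu, R.~Schwonnek, and A.~Winter, \emph{Bounding the joint numerical range of Pauli strings by graph parameters}, PRX Quantum 5 (2024), 020318.

\bibitem{ZZZ} C.~Zhang, X.~Zhu, and B.~Zeng, \emph{A variational approach to unique determinedness in pure-state tomography}, arXiv:2305.10811 (2023).

\end{thebibliography}

\end{document}
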